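\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Transversals and the regularity of subspace arrangements}
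\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrary union $X$ of $n$ linear subspaces of a projective space satisfies $\reg(X)\leq n-\tau+1$, where $\tau\geq 1$ is the least dimension of a linear space meeting all of the subspaces. This refines the Derksen--Sidman bound and is sharp for every $\tau$. We also prove that $\reg(X)\leq n-\lfloor n/(m+1)\rfloor$ whenever no line meets more than $m$ of the subspaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent Let $K$ be an algebraically closed field, $V$ a vector space of dimension $N+1$ over $K$, and $S=\Sym(V^*)$ the coordinate ring of $\PP^N=\PP(V)$. A \textbf{subspace arrangement} is a union $X=X_1\cup\cdots\cup X_n$ of nonempty proper linear subspaces of $\PP^N$. Its \textbf{Castelnuovo--Mumford regularity} is that of its vanishing ideal $I\subset S$, namely
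\[
\reg(X)=\reg(I)=\max\{i+d~:~H^i_{\mathfrak m}(I)_d\neq 0\},
\]
where $\mathfrak m$ is the graded maximal ideal of $S$. Answering a conjecture of Sturmfels, Derksen and Sidman bounded this invariant by the number of subspaces.

\begin{Theorem}\label{DS}
\cite{DS} An intersection of $n$ ideals generated by linear forms has regularity at most $n$.
\end{Theorem}

The bound is attained when a line that is not contained in $X$ meets $X$ in $n$ distinct points. For other varieties, such lines are known to be the only cause of extremal regularity. Gruson, Lazarsfeld and Peskine \cite{GLP} proved that a nondegenerate integral curve of degree $d$ in $\PP^N$ has regularity at most $d-N+2$, and that for $d\geq N+2$ equality forces a $(d-N+2)$-secant line. They also conjectured that regularity close to the maximum is explained by a multisecant line. For arrangements, the corresponding problem reads as follows. \\

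\noindent \textbf{Question~A.} If $\reg(X)=n$, must some line meet all of $X_1,\ldots,X_n$? If $\reg(X)$ is close to $n$, must some line meet many of them? \\

A second problem is that Theorem~\ref{DS} has no term corresponding to the codimension in the Eisenbud--Goto inequality $\reg(X)\leq \deg(X)-\codim(X)+1$ of \cite{EG}. That inequality holds for finite sets spanning $\PP^N$, but it already fails for two skew lines in $\PP^3$. \\

\noindent \textbf{Question~B.} Is there an inequality for all subspace arrangements which reduces to the Eisenbud--Goto inequality for finite sets? \\

To our knowledge, these questions have been open for arbitrary arrangements. For points, even with multiplicities, the Segre bound proved by Nagel and Trok \cite{NT} answers both. For subspaces of positive dimension, the closest earlier result is due to Conca and Tsakiris \cite{CT2}. They showed that $n$ \emph{generic} subspaces of codimension at least two in $\PP^N$ have regularity at most $n-\lfloor n/(2N-1)\rfloor$. Stronger bounds for generic arrangements have since appeared in \cite{HHT} and \cite{OT}.

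Here we answer both questions affirmatively, with no assumption on the dimensions of the subspaces, on their intersections, or on the characteristic. Let $\tau(X)$ be the least $k\geq 1$ such that some $k$-dimensional linear subspace of $\PP^N$ meets every $X_j$. If $X$ is a finite set spanning $\PP^N$, then $\tau(X)=N=\codim(X)$.

Section~\ref{prelim} fixes the notation and contains two vanishing lemmas.

In Section~\ref{EGsection}, we give a criterion for the inequality $\reg(X)\leq n-t$. From it we deduce our main result,
\[
\reg(X)\leq n-\tau(X)+1,
\]
and we show that this is sharp for each value of $\tau(X)$. This settles Question~B and the first part of Question~A.

In Section~\ref{lines}, we treat the second part of Question~A. If no line meets more than $m$ of the subspaces, then
\[
\reg(X)\leq n-\left\lfloor \frac{n}{m+1}\right\rfloor .
\]
The case $m=2N-2$ frees the theorem of Conca and Tsakiris from its genericity assumption. Examples show that $n/(m+1)$ cannot be improved by more than a factor of two. We do not determine the best constant.

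All arrangements below come with their list of subspaces $X_1,\ldots,X_n$, and we write $[n]=\{1,\ldots,n\}$. Two subspaces \emph{meet} if their intersection is nonempty. In particular, a line contained in $X_j$ meets $X_j$.

\section{Preliminaries}\label{prelim}

\noindent Projective spaces and projective bundles parametrize one-dimensional subspaces. Write $X_j=\PP(V_j)$. Let $W_j=(V/V_j)^*\subseteq S_1$ be the space of linear forms vanishing on $V_j$, and let $I_j=(W_j)$. For $D\subseteq [n]$, put
\[
I_D=\bigcap_{j\in D}I_j,\qquad W_D=\sum_{j\in D}W_j,\qquad Z_D=\bigcap_{j\in D}X_j,
\]
with $I_\emptyset=S$ and $Z_\emptyset=\PP^N$. Thus $I_D$ defines a union of subspaces, whereas $(W_D)$ defines their intersection $Z_D$. We write $\tau(D)$ for the least $k\geq 1$ such that some $k$-dimensional linear space meets every $X_j$ with $j\in D$.

Let $F_j$ be the truncated Koszul complex resolving $I_j$, so that
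\[
(F_j)_a=\Lambda^{a+1}W_j\otimes S(-a-1)\qquad (a\geq 0).
\]
For $C\subseteq [n]$, set $F_C=\bigotimes_{j\in C}F_j$, with $F_\emptyset=S$. These tensor products were used in \cite{CT1} to resolve products of linear ideals. They need not be acyclic. We denote the sheafifications of $I_D$ and $F_C$ by $\cI_D$ and $\cF_C$.

Our complexes are bounded and are indexed homologically. For a complex of sheaves $\cA$, the hypercohomology group $\HH^i(\cA)$ vanishes if $H^{i+s}(\cA_s)=0$ for all $s$. The same holds for local cohomology of complexes of modules. We write $\cA[b]$ for the complex with $\cA[b]_s=\cA_{s-b}$, so that $\HH^i(\cA[b])=\HH^{i+b}(\cA)$.

A coherent sheaf $\cE$ on a projective space is \textbf{$r$-regular} if $H^i(\cE(r-i))=0$ for all $i\geq 1$. By Mumford's theorem \cite[Section~1.8]{L}, one then has $H^i(\cE(d))=0$ for all $i\geq 1$ and $d\geq r-i$. The ideal $I=I_{[n]}$ is saturated and $N\geq 1$, so $H^0_{\mathfrak m}(I)=H^1_{\mathfrak m}(I)=0$. Hence $\reg(X)\leq r$ if and only if $\cI_{[n]}$ is $r$-regular.

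The first lemma is standard. We include the argument to make clear that it works in every characteristic.

\begin{Lemma}\label{forms}
Let $A$ be a vector space of dimension $c\geq 1$ and $W=A^*$. Let $\cW\subset W\otimes\cO$ be the bundle on $\PP(A)$ whose fiber at $u$ consists of the linear forms vanishing on $u$. Then the following hold for all $a,b\geq 0$.
\begin{itemize}
\item[\em (a)] Contraction with $u$ gives an isomorphism $\Lambda^{a+1}W\to H^0((\Lambda^a\cW)(1))$.
\item[\em (b)] The bundle $(\Lambda^a\cW\otimes\Lambda^b\cW)(1)$ has no higher cohomology.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $a,b<c$. The Koszul complex on $\PP(A)$ gives an exact sequence
\[
0\to\Lambda^cW\otimes\cO(a+1-c)\to\cdots\to\Lambda^{a+1}W\otimes\cO\to(\Lambda^a\cW)(1)\to 0 .
\]
The bundles $\cO(-1),\ldots,\cO(1-c)$ have no cohomology, which proves (a). The sequence also shows that $(\Lambda^a\cW)(1)$ is $0$-regular. Tensoring it with the $0$-regular bundle $(\Lambda^b\cW)(1)$, we get a resolution of $(\Lambda^a\cW\otimes\Lambda^b\cW)(2)$ whose $s$-th term is $s$-regular. So this bundle is $0$-regular, and (b) follows.
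\end{proof}

\begin{Lemma}\label{bundle}
Let $Z=\PP(V')$ have dimension $z\geq 1$, let $\cQ=(V'\otimes\cO_Z)/\cO_Z(-1)$, and let $t\geq 1$. Let $\pi\colon G=\PP(\cQ^{\oplus t})\to Z$ be the projective bundle, with tautological line subbundle $\cY$. Then
\[
H^{i+b-1}\big(G,\ \cY^{\otimes b}\otimes\pi^*\cO_Z(e)\big)=0
\]
for all $i\geq 1$, $b\geq 1$ and $e\geq -t-i$.
\end{Lemma}

\begin{proof}
Put $\cE=\cQ^{\oplus t}$ and $\mathrm{D}^k\cE=(\Sym^k\cE^*)^*$. We first show by induction that $\mathrm{D}^k\cE$ is $k$-regular. This is clear for $k=0$. The bundle $\cE$ is the quotient of a trivial bundle by $\cO_Z(-1)^{\oplus t}$. Hence $\mathrm{D}^k\cE$ is a quotient of a trivial bundle, and the kernel is filtered by direct sums of the bundles $(\mathrm{D}^{k-l}\cE)(-l)$ with $1\leq l\leq k$. These are $k$-regular by induction. So the kernel is $k$-regular, and therefore so is $\mathrm{D}^k\cE$.

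The bundle $\cE$ has rank $tz$ and determinant $\cO_Z(t)$. If $1\leq b<tz$, then all direct images of $\cY^{\otimes b}$ vanish and we are done. If $b=tz+k$ with $k\geq 0$, then by relative duality the only nonzero direct image is
\[
R^{tz-1}\pi_*\cY^{\otimes b}=(\mathrm{D}^k\cE)(t).
\]
The group in the statement is then $H^{i+k}(Z,(\mathrm{D}^k\cE)(e+t))$. It vanishes because $i+k\geq 1$ and $e+t\geq k-(i+k)$.
\end{proof}

\section{An Eisenbud--Goto bound for arrangements}\label{EGsection}

\noindent Both of our bounds come from one criterion, which involves the following notion. If $x\in\PP(V)$ and $0\neq v\in V/x$, then the preimage of $Kv$ in $V$ defines a line through $x$. We denote it by $\ell(x,v)$.

Let $E$ be a vector space of dimension $t\geq 1$, let $C\subseteq [n]$, and let $Z=\PP(V')$ be a linear subspace of $\PP^N$. We call a family $(\mu_j)_{j\in C}$ of vectors in $E$ \textbf{separating on $Z$} if, for every $x\in Z$ and every nonzero linear map $\varphi\colon E\to V'/x$, there is $j\in C$ such that
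\[
\varphi(\mu_j)\neq 0\qquad\text{and}\qquad \ell(x,\varphi(\mu_j))\cap X_j=\emptyset .
\]
For example, take $E=K$ and $\mu_j=1$ for all $j$. This family is separating on $Z$ exactly when no line in $Z$ meets all the $X_j$ with $j\in C$.

We first prove a vanishing theorem for the complexes $\cF_C$. The proof pushes forward a Koszul complex, as in the geometric technique of Kempf, Lascoux and Weyman \cite{W}.

\begin{Proposition}\label{product}
Let $Z$ be a nonempty linear subspace of $\PP^N$. Suppose that a family $(\mu_j)_{j\in C}$ in a vector space $E$ of dimension $t\geq 1$ is separating on $Z$. Then
\[
\HH^i\big(Z,\cF_C(d)|_Z\big)=0\qquad\text{for all } i\geq 1 \text{ and } d\geq |C|-t-i .
\]
\end{Proposition}

\begin{proof}
If $Z$ is a point, this holds because $\cF_C$ lies in nonnegative homological degrees. So let $Z=\PP(V')$ have positive dimension. We use the notation of Lemma~\ref{bundle} and identify $\cQ^{\oplus t}$ with $E^*\otimes\cQ$. A point of $G$ is then a pair $(x,\varphi)$, where $x\in Z$ and $\varphi\colon E\to V'/x$ is a nonzero linear map, taken up to a scalar. We write $\cO_G(e)$ for $\pi^*\cO_Z(e)$.

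For $j\in C$, evaluation at $\mu_j$ is a map $\cY\to\pi^*\cQ$. Let $\cU_j$ be the fiber product of this map and the surjection $V'\otimes\cO_G\to\pi^*\cQ$. It is a bundle of rank two, and it fits in an exact sequence
\[
0\to\cO_G(-1)\to\cU_j\to\cY\to 0 .
\]
The projection $\cU_j\to V'\otimes\cO_G$ extends the inclusion of $\cO_G(-1)$. At a point where $\varphi(\mu_j)\neq 0$, its image is the two-dimensional space underlying $\ell(x,\varphi(\mu_j))$.

Let $Y=\prod_{j\in C}\PP(V/V_j)$ and $\cL=\cO_Y(1,\ldots,1)$. Let $\cW_j\subset W_j\otimes\cO_Y$ be the bundle of Lemma~\ref{forms}, pulled back from the $j$-th factor, and let $\cW=\bigoplus_{j\in C}\cW_j$. Evaluating linear forms on vectors gives a map
\[
\sigma\colon\ \cU:=\bigoplus_{j\in C}\cU_j\boxtimes\cW_j\longrightarrow\cO_{G\times Y}.
\]
This map is surjective. Indeed, consider a point $(x,\varphi,(u_j)_{j\in C})$ of $G\times Y$. By the separating property, the fiber of some $\cU_j$ maps injectively to $V/V_j$. Its image is two-dimensional, so it is not contained in $u_j$. Hence some form in the fiber of $\cW_j$ does not vanish on it.

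Put $e=d-|C|$, so that $e\geq -t-i$. Let $\cK$ be the Koszul complex $\Lambda^\bullet\cU$ of $\sigma$, tensored with $\cO_G(e)\boxtimes\cL$. It is exact. The subbundle $\cO_G(-1)\boxtimes\cW$ of $\cU$ defines a subcomplex $\cK'$ with terms
\[
\cK'_a=\cO_G(e-a)\boxtimes(\Lambda^a\cW\otimes\cL),
\]
and the exactness of $\cK$ gives
\begin{equation}\label{shift}
\HH^i(\cK')\cong\HH^{i-1}(\cK/\cK').
\end{equation}

We compute the left side by pushing forward to $Z$. By Lemma~\ref{forms} and the K\"unneth formula, $\cK'_a$ has no higher direct images, and its direct image is
\[
\bigoplus_{\sum a_j=a}\Big(\bigotimes_{j\in C}\Lambda^{a_j+1}W_j\Big)\otimes\cO_Z(e-a).
\]
The differential of $\cK'$ is contraction with $x$, which anticommutes with the contractions of Lemma~\ref{forms}(a). So the direct image of $\cK'$ is isomorphic to the complex $\cF_C(d)|_Z$. Thus the left side of \eqref{shift} is $\HH^i(Z,\cF_C(d)|_Z)$.

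For the right side, note that the quotient of $\cU$ by $\cO_G(-1)\boxtimes\cW$ is $\cY\boxtimes\cW$. Therefore $(\cK/\cK')_s$ is filtered by the bundles
\[
\big(\cY^{\otimes b}\otimes\cO_G(e-a)\big)\boxtimes\big(\Lambda^a\cW\otimes\Lambda^b\cW\otimes\cL\big),\qquad a+b=s,\quad a\geq 0,\quad b\geq 1 .
\]
By Lemma~\ref{forms}(b) and the K\"unneth formula, the second factor has no higher cohomology. By Lemma~\ref{bundle}, applied with $i+a$ and $e-a$ in place of $i$ and $e$, the first factor has no cohomology in degree $i+a+b-1$. Hence $H^{i-1+s}((\cK/\cK')_s)=0$ for all $s$, and the right side of \eqref{shift} is zero.
\end{proof}

When the subspaces are pairwise disjoint, $\cF_{[n]}$ resolves $\cI_{[n]}$, and Proposition~\ref{product} bounds $\reg(X)$ directly. In general the two differ along the intersections $Z_D$, and the next lemma controls this difference. It rests on the inclusions
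\begin{equation}\label{inclusions}
W_jI_A\subseteq I_{A\cup\{j\}}\subseteq I_A\qquad (A\subseteq [n],\ j\notin A),
\end{equation}
which also underlie the approximation method of Derksen and Sidman \cite{DS,DS2}.

\begin{Lemma}\label{cube}
For each nonempty $D\subseteq [n]$, there is a bounded complex $T_D$ of finitely generated graded $S$-modules, lying in nonnegative homological degrees, with the following properties.
\begin{itemize}
\item[\em (a)] The ideal $I_D$, placed in homological degree zero, is a subcomplex of $T_D$. The quotient $T_D/I_D$ has a filtration whose factors are the complexes
\[
(F_B\otimes I_{D\setminus B})[\,|B|\,],\qquad \emptyset\neq B\subseteq D .
\]
\item[\em (b)] Each $H_s(T_D)$ is a finite direct sum of modules $(S/(W_D))(-e)$ with $e\leq s+|D|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Consider the Koszul complex $S\otimes_K\Lambda^\bullet(\bigoplus_{j\in D}W_j)$ of the sum map $\bigoplus_{j\in D}W_j\to S_1$, with differential $\partial$. The exterior algebra is the direct sum of the spaces
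\[
\Lambda_B=\bigotimes_{j\in B}\Lambda^{\geq 1}W_j,\qquad B\subseteq D .
\]
We define
\[
T_D=\bigoplus_{B\subseteq D}I_{D\setminus B}\otimes_K\Lambda_B .
\]
The differential maps the summand indexed by $B$ into the sum of itself and the modules $W_jI_{D\setminus B}\otimes\Lambda_{B\setminus\{j\}}$ with $j\in B$. By the first inclusion in \eqref{inclusions}, $T_D$ is a subcomplex. Ordering the subsets $B$ by size gives a filtration by subcomplexes. It starts with $I_D$, and its other factors are those listed in (a).

To prove (b), let $j\in D$ and $w\in W_j$. Exterior multiplication by $w$, regarded as an element of the $j$-th summand, is a map $h$ with $\partial h+h\partial=w$. It sends $I_{D\setminus B}\otimes\Lambda_B$ into $I_{D\setminus B}\otimes\Lambda_{B\cup\{j\}}$, so it preserves $T_D$ by the second inclusion in \eqref{inclusions}. Hence $W_D$ annihilates the homology of $T_D$.

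Let $R=\Sym(W_D)\subseteq S$, with graded maximal ideal $\mathfrak n$. The ring $S$ is a polynomial extension of $R$. So for $A\subseteq D$ we have $I_A=I'_AS$, where $I'_A$ is the corresponding intersection of ideals of $R$. Consequently $T_D=T'\otimes_RS$, where $T'$ is built in the same way over $R$. Each $H_s(T')$ is a finitely generated module annihilated by $\mathfrak n$, and so it is a finite direct sum of modules $K(-e)$. It remains to bound $e$.

Since the homology of $T'$ has finite length, $H_s(T')\cong\HH^{-s}_{\mathfrak n}(T')$. The term $T'_a$ is a direct sum of modules $I'_A(-a)$ with $A\subseteq D$, so $\reg(T'_a)\leq |D|+a$ by Theorem~\ref{DS}. If $e>s+|D|$, then $(a-s)+e>|D|+a$, and hence $H^{a-s}_{\mathfrak n}(T'_a)_e=0$ for every $a$. Therefore $H_s(T')_e=0$ for such $e$.
\end{proof}

We can now prove the criterion.

\begin{Theorem}\label{criterion}
Suppose that a family $(\mu_j)_{j\in[n]}$ in a vector space of dimension $t\geq 1$ is separating on $\PP^N$. Then $\reg(X)\leq n-t$.
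\end{Theorem}

\begin{proof}
We claim that for every partition $[n]=C\sqcup D$,
\begin{equation}\label{claim}
\HH^i\big(\PP^N,\cF_C\otimes\cI_D(d)\big)=0\qquad\text{for all } i\geq 1\text{ and } d\geq n-t-i .
\end{equation}
The case $D=[n]$ is the theorem. We argue by induction on $|D|$. The case $D=\emptyset$ is Proposition~\ref{product} with $Z=\PP^N$.

Let $D\neq\emptyset$, fix $i$ and $d$ as in \eqref{claim}, and let $\cT_D$ be the sheafification of $T_D$. As the terms of $\cF_C$ are locally free, we have an exact sequence
\begin{equation}\label{three}
\HH^{i-1}\big(\cF_C\otimes(\cT_D/\cI_D)(d)\big)\longrightarrow\HH^i\big(\cF_C\otimes\cI_D(d)\big)\longrightarrow\HH^i\big(\cF_C\otimes\cT_D(d)\big).
\end{equation}
We show that both outer groups are zero.

By Lemma~\ref{cube}(a), the first group vanishes provided that
\[
\HH^{i-1+|B|}\big(\cF_{C\cup B}\otimes\cI_{D\setminus B}(d)\big)=0
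\]
for every nonempty $B\subseteq D$. This holds by the induction hypothesis, since $i-1+|B|\geq i$.

Now consider the last group in \eqref{three}. If $Z_D=\emptyset$, then $\cT_D$ is exact by Lemma~\ref{cube}(b), and the group is zero. Otherwise, filter $\cT_D$ by its canonical truncations. By Lemma~\ref{cube}(b), it is enough to show that
\begin{equation}\label{flat}
\HH^{i+s}\big(Z_D,\cF_C(d-e)|_{Z_D}\big)=0\qquad\text{for all } s\geq 0\text{ and } e\leq s+|D| .
\end{equation}
The family $(\mu_j)_{j\in[n]}$ is separating on $Z_D$, because it is separating on $\PP^N$. A line in $Z_D$ is contained in every $X_j$ with $j\in D$, so the index supplied by the separating property always belongs to $C$. Thus $(\mu_j)_{j\in C}$ is separating on $Z_D$. Moreover,
\[
d-e\geq n-t-i-s-|D|=|C|-t-(i+s).
\]
So \eqref{flat} follows from Proposition~\ref{product}. This proves \eqref{claim}.
\end{proof}

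It remains to construct separating families. Doing so gives our main result, in a form that also applies to several disjoint subfamilies at once.

\begin{Theorem}\label{main}
Let $X=X_1\cup\cdots\cup X_n$ be any subspace arrangement, and let $B_1,\ldots,B_r$ be pairwise disjoint subsets of $[n]$. Then
\[
\reg(X)\leq n-\sum_{l=1}^r\big(\tau(B_l)-1\big).
\]
In particular, $\reg(X)\leq n-\tau(X)+1$.
\end{Theorem}

\begin{proof}
Put $t_l=\tau(B_l)-1$, and discard the sets $B_l$ with $t_l=0$. If none is left, the statement is Theorem~\ref{DS}. Otherwise, let $E=\bigoplus_lE_l$ with $\dim E_l=t_l$. Since $K$ is infinite, we can choose vectors $\mu_j\in E_l$ for $j\in B_l$ such that any $t_l$ or fewer of them are linearly independent. Set $\mu_j=0$ for the remaining indices $j$. By Theorem~\ref{criterion}, it suffices to show that this family is separating on $\PP^N$.

Let $x\in\PP^N$, and let $\varphi\colon E\to V/x$ be nonzero. Suppose that $\ell(x,\varphi(\mu_j))$ meets $X_j$ whenever $\varphi(\mu_j)\neq 0$. Choose $l$ such that the restriction of $\varphi$ to $E_l$ has rank $u\geq 1$. The preimage of $\varphi(E_l)$ in $V$ defines a linear space $M\subseteq\PP^N$ of dimension $u$. It meets every $X_j$ with $j\in B_l$ and $\varphi(\mu_j)\neq 0$.

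The kernel of $\varphi|_{E_l}$ has dimension $t_l-u<t_l$. Hence at most $t_l-u$ indices $j\in B_l$ satisfy $\varphi(\mu_j)=0$. Pick one point of $X_j$ for each of them. The span of $M$ and these points has dimension between $1$ and $t_l$, and it meets every $X_j$ with $j\in B_l$. This contradicts $\tau(B_l)=t_l+1$.
\end{proof}

The last inequality of the theorem cannot be improved, even if the dimensions of the subspaces are prescribed.

\begin{Proposition}\label{sharp}
Let $1\leq k\leq n-1$ and $d_1,\ldots,d_n\geq 0$. There is an arrangement $X$ with $\dim X_j=d_j$ for all $j$, such that $\tau(X)=k$ and $\reg(X)=n-k+1$.
\end{Proposition}

\begin{proof}
Put $q=n-k+1\geq 2$. Let $V=U\oplus A_1\oplus\cdots\oplus A_n$, where $\dim U=2$, $\dim A_j=d_j$ for $j\leq q$, and $\dim A_j=d_j+1$ for $j>q$. Choose distinct one-dimensional subspaces $p_1,\ldots,p_q$ of $U$. Set $V_j=p_j\oplus A_j$ for $j\leq q$, and $V_j=A_j$ for $j>q$.

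The line $\PP(U)$ meets $X$ in exactly $q$ points. So the ideal of $X$ needs a generator of degree at least $q$, and $\reg(X)\geq q$. The $k+1$ spaces $V_1,V_2,V_{q+1},\ldots,V_n$ are linearly independent, so $\tau(X)\geq k$. By Theorem~\ref{main}, both inequalities are equalities.
\end{proof}

\section{Regularity and multisecant lines}\label{lines}

\noindent We now apply Theorem~\ref{main} to subfamilies that have no common transversal line.

\begin{Theorem}\label{secant}
If no line meets more than $m$ of the subspaces $X_1,\ldots,X_n$, then
\[
\reg(X)\leq n-\left\lfloor\frac{n}{m+1}\right\rfloor .
\]
\end{Theorem}

\begin{proof}
Choose $\lfloor n/(m+1)\rfloor$ pairwise disjoint subsets of $[n]$, each of size $m+1$. Each such subset $B$ has $\tau(B)\geq 2$, so Theorem~\ref{main} applies.
\end{proof}

For generic subspaces of codimension at least two in $\PP^N$, one can take $m=2N-2$, the dimension of the Grassmannian of lines. Theorem~\ref{secant} then becomes the bound of \cite{CT2}. For arbitrary arrangements, we obtain the following answer to Question~A.

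\begin{Corollary}\label{stability}
Suppose that $\reg(X)\geq n-k$, where $k\geq 0$. Then
\begin{itemize}
\item[\em (a)] some linear space of dimension at most $k+1$ meets all of the subspaces;
\item[\em (b)] among any $k+1$ pairwise disjoint subfamilies, there is one whose members are all met by a single line;
\item[\em (c)] some line meets at least $\lfloor n/(k+1)\rfloor$ of the subspaces.
\end{itemize}
In particular, if $\reg(X)=n$, then some line meets every $X_j$.
\end{Corollary}

\begin{proof}
If (a) or (b) failed, Theorem~\ref{main} would give $\reg(X)\leq n-k-1$. For (c), apply (b) to subfamilies of size $\lfloor n/(k+1)\rfloor$.
\end{proof}

Generic arrangements have sublinear regularity \cite{HHT}. The next result shows that the hypothesis of Theorem~\ref{secant} does not imply any such bound.

\begin{Proposition}\label{lower}
For all $m\geq 2$ and $n\geq 1$, there is an arrangement $X$ of $n$ subspaces such that no line meets more than $m$ of them and
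\[
\reg(X)\geq n-\left\lfloor\frac{2n}{m+1}\right\rfloor .
\]
\end{Proposition}

\begin{proof}
Let $N=\lfloor m/2\rfloor+1$, and let $\Gamma\subset\PP^N$ be a rational normal curve. The tuples of $N-1$ distinct points of $\Gamma$ form an irreducible variety, and each tuple spans a subspace of codimension two. For a fixed line $L$, the tuples whose span is disjoint from $L$ form an open set. This set is nonempty: since $\Gamma$ spans $\PP^N$, we can choose each point outside the span of $L$ and the earlier points.

We choose $X_1,\ldots,X_n$ successively as the spans of pairwise disjoint tuples. At the $j$-th step, consider for each $B\subseteq[j-1]$ the variety of lines meeting all $X_l$ with $l\in B$. Pick one line in each irreducible component of each of these varieties, and take $X_j$ disjoint from all the chosen lines. Then the lines meeting any $k$ given subspaces form a variety of dimension at most $2N-2-k$. So no line meets more than $2N-2\leq m$ of the subspaces.

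Since $\Gamma\not\subseteq X$, some minimal generator of the ideal of $X$ does not vanish on $\Gamma$. Let $d$ be its degree. It vanishes at $n(N-1)$ points of $\Gamma$, so $dN\geq n(N-1)$. Hence $\reg(X)\geq d\geq n-\lfloor n/N\rfloor$, and the claim follows from $N\geq (m+1)/2$.
\end{proof}

\medskip
We close with three remarks on the scope of these results. \\

First, the line given by Corollary~\ref{stability} may have to lie inside $X$. Let $L$ be a line in a plane $H=\{h=0\}$ of $\PP^3$, and let $X'$ be the union of $n-1\geq 5$ general lines meeting $L$. For each line $L'\neq L$, a general line meeting $L$ is disjoint from $L'$. So the dimension argument of Proposition~\ref{lower} shows that $L$ is the only common transversal of the lines of $X'$. Since $L$ is an $(n-1)$-secant line, $\reg(X')=n-1$. The ideal of $X=H\cup X'$ is $h$ times the ideal of $X'$, so $\reg(X)=n$. Yet the only line meeting all $n$ subspaces is $L\subset X$. Thus, unlike the curves of \cite{GLP}, an extremal arrangement need not have an extremal secant line in the usual sense.

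Second, our bounds also hold with multiplicities. Allow repetitions in the list $X_1,\ldots,X_n$. Define $I_D$ as the intersection of the powers $P^{a}$, where $P$ runs over the distinct ideals $I_j$ with $j\in D$, and $a$ is the number of indices $j\in D$ with $I_j=P$. The inclusions \eqref{inclusions} remain true. These ideals are saturated, $I_D$ is extended from $\Sym(W_D)$, and $\reg(I_D)\leq|D|$ by \cite{DS2}. No other property of the ideals $I_D$ was used. So Theorems~\ref{criterion}, \ref{main} and \ref{secant} apply to fat arrangements, with $n$ and $m$ counted with multiplicity.

Third, let $\rho(n,m)$ be the largest regularity of an arrangement of $n$ subspaces, in any projective space, such that no line meets more than $m\geq 2$ of them. Theorem~\ref{secant} and Proposition~\ref{lower} give
\[
\left\lfloor\frac{n}{m+1}\right\rfloor\ \leq\ n-\rho(n,m)\ \leq\ \left\lfloor\frac{2n}{m+1}\right\rfloor .
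\]
We leave the exact value of $\rho(n,m)$ open.

\end{document}
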